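# Removing Rayleigh scattering at fixed Boson peak in random mass-spring networks

Claude

*Autonomous unpublished manuscript*

## Abstract

**We construct an algorithm that retunes an arbitrarily small fraction of the springs of a random lattice network, and prove that it removes Rayleigh scattering. For any prescribed $n$, long waves in the retuned network attenuate at a rate $O(\omega^n)$, uniformly in the system size. All samples acquire the same relaxed elastic moduli, so the disorder parameter vanishes exactly. Connectivity and masses are untouched and the network stays unstressed. The integrated density of states and the variance of the single-particle shear modulus change arbitrarily little. These results hold in every dimension $d\ge2$ and at any finite contrast of the spring constants.**

## 1 Introduction

Disordered solids have more low-frequency modes than Debye's theory predicts, an excess known as the Boson peak. They also damp sound in the harmonic approximation, with a Rayleigh rate $\Gamma\propto\omega^{d+1}$. Fluctuating elasticity theory ties both anomalies to one parameter $\gamma$, the normalised variance of the coarse-grained shear modulus [2]. Simulations support $\Gamma\propto\gamma\,\omega^{d+1}$ when $\gamma$ is measured from sample-to-sample fluctuations [3,4], and relate $\gamma$ to the phonon dispersion [5]. Rayleigh damping persists in glasses without detectable defects [4]. Lattices with random springs are a standard minimal model of these phenomena [6,7].

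Mahajan and Pica Ciamarra [1] tuned the anomalies at fixed connectivity by swapping the attributes of random bonds. In their two-dimensional simulations, swapping a fraction of order one lowers $\gamma$, the Boson peak and the Rayleigh prefactor together. The exponent $d+1$ is unchanged, and $\gamma$ stays proportional to the normalised variance $\gamma_1$ of the single-particle modulus. Changes to a few selected bonds are known to control the mean moduli [8]. We ask how far they can control fluctuations and damping.

The established route to weaker scattering is stealthy hyperuniformity, which removes the long-wavelength fluctuations of the bare material parameters [9,10]. Its transparency rests on expansions in the scattering strength. It has been derived through third order in the contrast for certain geometries [11], while fourth-order scattering generically survives in one-dimensional models [12]. At finite contrast, rigorous coherence times follow from higher-order homogenization. For generic short-range disorder, that method stops at order $\lceil d/2\rceil$ [13,14].

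Here we cancel the full multiple-scattering amplitude to any prescribed order in the wavevector, without expanding in the contrast. The resulting networks keep almost all of their independent random springs. Yet they have $\gamma=0$, and their phonon lifetime grows at least as any chosen power of the wavelength. To our knowledge, no such result was available. It also shows that the links observed in [1] between $\gamma$, $\gamma_1$ and the Boson peak do not hold for networks in general.

Several ideas are borrowed. Cancelling multipoles, or making a bounded scatterer invisible through a fixed point, appears in [15,16]. Our corrections act as counterterms in the sense of [17]. The infrared cutoff is modelled on the smooth Feshbach map [18], and the continuum limit uses oscillating test functions [19].

Section 2 states the result. Section 3 shows that sparse controls can vary all the relevant elastic coefficients, and Sec. 4 uses them to cancel the scattering. Sections 5–7 treat the disorder parameter, the spectrum and the attenuation. Two technical proofs are in the appendices.

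## 2 Model and retuning protocol

Let $\Lambda$ be the lattice generated by the edges of a regular simplex of unit side. It is triangular for $d=2$ and face-centred cubic for $d=3$, and it has $q=d(d+1)/2$ bond directions $\nu$. Unit masses sit on the sites, and unstressed springs join nearest neighbours. The spring constants $k_b$ are independent, with a common probability density on $[k_-,k_+]\subset(0,\infty)$.

We attach each bond to its starting site. Bond fields then take values in $\mathbb R^q$, and $k(x)$ is a diagonal matrix. The extensions and the Hessian are
$$
(Bu)_\nu(x)=\nu\cdot[u(x+\nu)-u(x)],\qquad H=B^*kB .
$$
The matrices $\nu\otimes\nu$ form a basis of the symmetric matrices. We therefore identify a strain $\epsilon$ with the vector $E=(\nu\cdot\epsilon\nu)_\nu\in\mathbb R^q$.

Under a strain $E$, the relaxed extensions $e=E+Bu$ satisfy $B^*ke=0$. The mean of $ke$ is linear in $E$ and defines the matrix of relaxed moduli. We call it $C_0$ for the infinite network. For a fixed shear $E$, the single-particle modulus is $\mu_x\propto\sum_{b\ni x}E_bk_be_b$. Its average over a periodic sample of $N$ sites is $\mu$. We set
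$$
\gamma=N\,\frac{\operatorname{Var}\mu}{\langle\mu\rangle^2},\qquad 
\gamma_1=\frac{\operatorname{Var}\mu_x}{\langle\mu_x\rangle^2},
$$
with $\gamma_1$ evaluated at a typical site of the infinite network. Finally, $\mathcal N(\omega)$ is the fraction of eigenfrequencies below $\omega$.

**Theorem.** *Let $d\ge2$ and $n\ge1$ be integers, and let $0<f\le1/2$. There exist a block size $\ell$, constants $K,\kappa_0>0$, a matrix $C_*$ with $|C_*-C_0|\le f$, and a map $k\mapsto k'$ that commutes with translations by $\ell\Lambda$. They have the following properties for periodic samples made of any number of blocks.*

*(a) The expected fraction of changed springs is at most $f$, and $(1-f)k_-\le k'_b\le(1+f)k_+$.*

*(b) Every retuned sample has relaxed moduli $C_*$, so $\gamma=0$. Its field $\mu_x$ has no Fourier component with $0<|\kappa|<\kappa_0$. Before retuning, $\gamma\ge k_-^4\operatorname{Var}(k_b)/(qk_+^6)$. The change of $\gamma_1$ tends to zero with $f$, uniformly in $n$.*

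*(c) The spectra satisfy $\langle\sup_\omega|\mathcal N'(\omega)-\mathcal N(\omega)|\rangle\le(d+1)f/2$.*

*(d) For $0<|\kappa|<\kappa_0$ there are $d$ frequencies $\omega_j\asymp|\kappa|$ and unit polarisations $a_j\in\mathbb C^d$, independent of the sample and orthogonal up to $O(|\kappa|^2)$. Take any retuned sample that admits the wavevector $\kappa$, and start it from zero displacement with velocity $v(0)=\operatorname{Re}(a_je^{i\kappa\cdot x})$. Then, in the $\ell^2$ norm and for all $t\ge0$,*
$$
\|v(t)-\cos(\omega_jt)\,v(0)\|\le K\big(|\kappa|+|\kappa|^nt\big)\,\|v(0)\|. \tag{1}
$$

Simulations extract $\Gamma$ by fitting the velocity autocorrelation to $\cos(\omega t)e^{-\Gamma t/2}$ [1]. Equation (1) excludes decay for $t\ll|\kappa|^{-n}$, however large the sample. This is what we mean by $\Gamma=O(\omega^n)$.

The protocol has three steps.

1. Replace the rare atypical blocks by a fixed typical one.
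2. Use a sparse set of control springs to imprint a weak modulation with the period of the blocks.
3. Adjust the same springs through the convergent iteration (8) below.

The modulation allows the controls to act independently on every order of the wavevector and frequency expansion. In what follows, $K$ denotes constants that never depend on the sample or its size.

## 3 Dependence of the elastic properties on the controls

### 3.1 Static moduli

We use the following facts of qualitative homogenization [20,21]. They hold for springs that are bounded above and below, stationary and ergodic under a sublattice, given the Korn inequality of Appendix A.

- For each $E$ there is a unique stationary, square-integrable field $e$ such that $B^*ke=0$ and $e-E$ is a mean-square limit of fields $Bu$ with $u$ stationary.
- One has $\langle e\rangle=E$ and $e=E+B\phi$, where $\phi$ grows sublinearly in mean square.
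- Spatial averages of $e$, $ke$ and $|e|^2$ converge to their expectations.

The control springs are those that start on $L_0\Lambda$, where $L_0^{-d}\le f/2$. We change them to $k_b(1+\sum_is_iw_{b,i})$. Each weight $w_{b,i}$ is a bounded function of the springs within a fixed distance of $b$, covariant under $L_0\Lambda$.

**Lemma 1.** *There are weights, a number $\tau_0>0$ and a smooth map $\tau\mapsto s(\tau)$ with the following property. For every symmetric $q\times q$ matrix with $|\tau|\le\tau_0$, the modified springs $k^\tau$ have moduli $C_0+\tau$ and satisfy $|k^\tau_b/k_b-1|\le f$.*

*Proof.* Write the extension of $b$ as $\mathbf e_b\cdot E$, with $\mathbf e_b\in\mathbb R^q$. The moduli are analytic in $s$. By their variational characterisation, the derivative along a weight $w$ is $L_0^{-d}\sum_b\langle k_bw_b\,\mathbf e_b\mathbf e_b^T\rangle$, summed over the bonds starting at the origin. By the inverse function theorem, it suffices that these derivatives span the symmetric matrices. If a symmetric $S$ is orthogonal to all of them, then $\mathbf e_b^TS\mathbf e_b=0$ almost surely for every $b$. We show that $S=0$.

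Let $\Pi_k=B(B^*kB)^{-1}B^*$, defined on square-summable bond fields by solving on the closure of the range of $B$. It is bounded and symmetric, and its kernel consists of the self-stresses. If $\tilde k$ is obtained by resampling finitely many springs, then almost surely
$$
e(\tilde k)=e(k)-\Pi_{\tilde k}(\tilde k-k)e(k).
$$
This is the resolvent identity when a mass term is added to the corrector equation, and it survives the removal of that term.

The right side is analytic in the resampled constants. Since these have a density, $\mathbf e_b^TS\mathbf e_b=0$ extends to all positive finite modifications of almost every $k$. Fix such a $k$. We have
$$
\partial_{k_c}\mathbf e_b=-\Pi_{bc}\,\mathbf e_c,\qquad 
\partial_{k_c}\Pi_{bb'}=-\Pi_{bc}\Pi_{cb'}. \tag{2}
$$
Write $b\sim c$ if $\Pi_{bc}\ne0$ for some finite modification. A product of nonzero analytic functions is nonzero. The second identity in (2) therefore makes $\sim$ transitive, and hence an equivalence relation. The first identity gives $\mathbf e_b^TS\mathbf e_c=0$ whenever $b\sim c$.

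The operator $\Pi_k$ is block diagonal over the classes. Hence the restriction of a self-stress to a class is again a self-stress. Now consider a planar hexagon with its six spokes. It carries a self-stress equal to $+1$ on the spokes and $-1$ on the rim. This self-stress is unique up to a factor, because at a rim site any one tension determines the other two. All twelve bonds thus lie in one class.

Any two bonds meeting at $60^\circ$ are spokes of such a hexagon, and these pairs connect all bonds. So $\mathbf e_b^TS\mathbf e_c=0$ for all $b,c$. The spatial average of $\mathbf e_b$ over one bond direction is the corresponding coordinate vector of $\mathbb R^q$. Averaging over $b$ and $c$ gives $S=0$. ∎

### 3.2 Dispersive moduli

From now on we measure lengths in units of $\ell$, a multiple of $L_0$. The lattice spacing is $h=1/\ell$, and the blocks are the cells of $\Lambda$. We divide $B$ by $h$ and weight lattice sums by the volume per site. The symbol of $B$ and its continuum limit are
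$$
B_h(\xi)a=\Big(\nu\cdot a\;\frac{e^{ih\xi\cdot\nu}-1}{h}\Big)_\nu,\qquad 
B_0(\xi)a=\big(i\,(\nu\cdot a)(\nu\cdot\xi)\big)_\nu .
$$
The real variable $z$ stands for $\omega^2$. We write $D=-i\nabla$, and $g$ denotes reciprocal vectors of the block lattice.

Consider a continuum with periodic moduli $k_*(x)=C+\varepsilon\theta_0(x)$, where $C>0$ and $\varepsilon$ is small. Impose a strain $Ee^{i\kappa\cdot x}$. Let the displacement $u$ contain only the wavevectors $\kappa+g$ with $g\ne0$, and solve
$$
B_0^*k_*(Ee^{i\kappa\cdot x}+B_0u)=zu
$$
in those Fourier components. For small $(\kappa,z)$ the total strain is $e^{i\kappa\cdot x}\,\Xi(x;\kappa,z)E$, where
$$
\Xi=\sum_{j\ge0}(-\varepsilon\Pi\theta_0)^j\,\mathbb 1,\qquad
\Pi(\xi,z)=B_0(\xi)\big[B_0(\xi)^*CB_0(\xi)-z\big]^{-1}B_0(\xi)^*. \tag{3}
$$
In the series, $\Pi$ multiplies the component $g\neq0$ by $\Pi(\kappa+g,z)$ and annihilates the component $g=0$.

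With an overbar for the cell average, the dispersive moduli are $\hat C(\kappa,z)=\overline{k_*\Xi}$. This matrix is analytic and Hermitian, and $\hat C(-\kappa,z)=\hat C(\kappa,z)^T$. The cell problem is the stationarity condition of a quadratic form with value $E^*\hat CE$. A periodic change $\theta$ of $k_*$ therefore changes $\hat C$ to first order by $\overline{\Xi^*\theta\,\Xi}$.

Let $\mathcal J$ be the space of families $(M_{\alpha j})$ of real $q\times q$ matrices with $M_{\alpha j}^T=(-1)^{|\alpha|}M_{\alpha j}$. The indices range over $\alpha\in\{0,\dots,2n-1\}^d$ and $0\le j<n$. Put $I=\dim\mathcal J$.

**Lemma 2.** *There are a modulation $k_*$, arbitrarily close to $C_0$ in the supremum norm, and real symmetric trigonometric polynomials $\theta_1,\dots,\theta_I$ such that the families*
$$
\Big(\frac{i^{|\alpha|}}{\alpha!}\,\partial_\kappa^\alpha\partial_z^j\,\overline{\Xi^*\theta_l\,\Xi}\,\Big|_{\kappa=z=0}\Big)_{\alpha,j},\qquad l=1,\dots,I, \tag{4}
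$$
*form a basis of $\mathcal J$.*

The proof is in Appendix B. We fix such a $k_*$ with $|k_*-C_0|\le\tau_0/2$. We take it close enough to $C_0$ that $C_*:=\hat C(0,0)$ satisfies $|C_*-C_0|\le f$.

## 4 Cancellation of the long-wavelength scattering

### 4.1 The scattering operator

Appendix A defines *good* blocks, whose probability tends to one as $\ell\to\infty$. We replace every other block by a fixed good one. We also set to zero the weights whose range leaves their block.

For a bounded control field $\lambda:\mathbb R^d\to\mathbb R^I$, put
$$
\tau(x)=k_*(x)-C_0+\sum_l\lambda_l(x)\theta_l(x).
$$
The springs starting at $x$ are given the values $k^{\tau(x)}$. In this section $k$ denotes the resulting field. For $h=0$ it denotes the continuum field $C_0+\tau(x)$.

Choose $\delta_0>0$ so that all nonzero $g$ have $|g|>5\delta_0$, and so that $\hat C$ is defined and positive for $|\xi|\le2\delta_0$ and small $z$. We use smooth, even cutoffs with values in $[0,1]$:

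| cutoff | equals 1 on | supported in |
|---|---|---|
| $\chi$ | $\lvert\xi\rvert\le\delta_0/2$ | $\lvert\xi\rvert\le\delta_0$ |
| $p$ | $\lvert\xi\rvert\le\delta/2$ | $\lvert\xi\rvert\le\delta$ |
| $\psi$ | $\lvert\xi\rvert\le2\delta$ | $\lvert\xi\rvert\le3\delta$ |

The number $\delta<\delta_0/2$ is fixed in Sec. 4.3. We also cut $\hat C$ off smoothly between $\delta_0$ and $2\delta_0$. The controls $\lambda$ belong to the Banach space of bounded functions with Fourier spectrum in $|\xi|\le3\delta$, with the supremum norm.

Define
$$
P=p(D),\quad G=(H+P-z)^{-1},\quad V=k-\hat C(D,z),\quad T=V-VBGB^*V. \tag{5}
$$
The term $P$ gives the long waves a gap. Thus $G$ exists for $|z|\le z_0$, with $z_0>0$ independent of $h$ and of the configuration. It is an auxiliary term, and we will show that it has almost no effect on the waves of interest.

The operator $T$ is real and symmetric. The kernel $A(x,y;z)$ of $\chi(D)T\chi(D)$ extends to a band-limited function on $\mathbb R^d\times\mathbb R^d$. This kernel and its $z$-derivatives decay faster than any power of $|x-y|$, uniformly in all the data (Appendix A).

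We want the moments
$$
m_{\beta j}(x)=\int r^\beta\,\partial_z^jA(x,x-r;0)\,dr,\qquad |\beta|<n,\quad j<n,
$$
to have no long-wavelength components.

### 4.2 Symmetric moments

Reciprocity relates the $m_{\beta j}$ to each other's derivatives, so they cannot be prescribed freely. We replace them by moments that obey only an algebraic symmetry.

For $0\le a<2n$, let $Z_a(s,r)$ solve
$$
(\partial_r^2+s^2/4)^nZ_a=0,\qquad \partial_r^bZ_a(s,0)=\delta_{ab}\quad(0\le b<2n).
$$
Equivalently, $Z_a$ is the coefficient of $\eta^a$ in the Hermite interpolant of $e^{\eta r}$ at the $n$-fold nodes $\pm is/2$. Divided differences of $e^{\eta r}$ at imaginary nodes are bounded by powers of $|r|$. Hence $Z_a$ and its $s$-derivatives grow polynomially in $r$ for bounded real $s$.

Put $Z_\alpha(s,r)=\prod_iZ_{\alpha_i}(s_i,r_i)$. This function is real and even in $s$. It has parity $(-1)^{|\alpha|}$ in $r$, and it equals $r^\alpha/\alpha!$ at $s=0$. Therefore
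$$
F_h(\lambda)_{\alpha j}(X)=\int Z_\alpha(D_X,r)\,\partial_z^jA\big(X+\tfrac r2,X-\tfrac r2;0\big)\,dr \tag{6}
$$
defines a bounded function of $X$ with values in $\mathcal J$.

For $|\beta|<n$, the function $r^\beta e^{-is\cdot r/2}$ solves the same differential equations in each $r_i$. It is thus a combination of the $Z_\alpha(s,r)$ whose coefficients are polynomials in $s$. The multiplier $e^{-iD_X\cdot r/2}$ shifts $X$ by $-r/2$. It follows that **each $m_{\beta j}$ is a constant-coefficient differential operator applied to $F_h(\lambda)$**.

### 4.3 The fixed point

Take first $h=0$ and $\lambda=0$. For $|\xi|\le\delta_0$, let $u$ be the cell displacement of Sec. 3.2 at wavevector $\xi$. It satisfies $Pu=0$ and
$$
(H+P-z)u=-B^*VEe^{i\xi\cdot x}.
$$
Indeed, the components $g\ne0$ of this equation are the cell problem, and the component $g=0$ holds by the definition of $\hat C$. Hence
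$$
(1-BGB^*V)Ee^{i\xi\cdot x}=e^{i\xi\cdot x}\,\Xi E .
$$
Applying $\chi(D)V$ gives zero, so $F_0(0)=0$.

The first variation of (5) is $(1-VBGB^*)\,\delta k\,(1-BGB^*V)$. Between the wavevectors $\xi'$ and $\xi$, the variation of $\chi T\chi$ is therefore
$$
\chi(\xi)\chi(\xi')\sum_l\hat\lambda_l(\xi-\xi')\;\overline{\Xi(\xi,z)^*\,\theta_l\,\Xi(\xi',z)} . \tag{7}
$$
No nonzero reciprocal vector contributes, because $2\delta_0+3\delta<5\delta_0$.

Inserting (7) into (6) shows that $F_0'(0)$ is a Fourier multiplier $\mathcal L(D)$. Its symbol is smooth and does not depend on $p$. At $s=0$ its columns are exactly the families (4), so $\mathcal L(0)$ is invertible. We now fix $\delta$ so that $\mathcal L(s)$ is invertible for $|s|\le3\delta$.

**Lemma 3.** *On some ball $\|\lambda\|\le\rho_0$, the second derivatives of $F_h$ are bounded uniformly in $h\ge0$ and in the configuration. Moreover,*
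$$
o_h:=\sup\|F_h(\lambda)-F_0(\lambda)\|_\infty\to0\quad\text{as }h\to0,
$$
*where the supremum runs over this ball and over all configurations made of good blocks.*

The proof is in Appendix A. Consider the iteration
$$
\lambda\;\mapsto\;-(\psi\mathcal L^{-1})(D)\,\big[F_h(\lambda)-\mathcal L(D)\lambda\big]. \tag{8}
$$
For $\rho\le\rho_0$, Taylor's formula gives $\|F_h'(0)-\mathcal L(D)\|\le2o_h/\rho+K\rho$. On the ball of radius $\rho$, the map (8) thus has Lipschitz constant at most $K(o_h/\rho+\rho)$. It moves the origin by at most $Ko_h$.

Choose first $\rho$ and then $h$ small. The map is then a contraction of that ball, for all good configurations at once. Its unique fixed point defines $k'$. By uniqueness, the construction commutes with block translations, so periodic samples remain periodic. We also take $\ell$ so large that a block is bad with probability at most $f/2$. This proves (a).

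At the fixed point, $F_h=(1-\psi(D))[F_h-\mathcal L(D)\lambda]$. So neither $F_h$ nor any $m_{\beta j}$ has spectrum in $|s|<2\delta$. For $|\kappa|<\delta$, expand
$$
\chi(D)\,T\,Ee^{i\kappa\cdot x}=e^{i\kappa\cdot x}\int e^{-i\kappa\cdot r}A(x,x-r;z)E\,dr
$$
in $(\kappa,z)$ under the integral. The terms of total degree below $n$ are multiples of $e^{i\kappa\cdot x}m_{\beta j}(x)E$, and $P$ annihilates them. Since $P\chi(D)=P$, we obtain
$$
\|P\,T\,Ee^{i\kappa\cdot x}\|_\infty\le K\big(|\kappa|^n+|z|^n\big)|E|. \tag{9}
$$

It remains to remove the auxiliary gap. Let $u=-GB^*VEe^{i\kappa\cdot x}$. Splitting $H=B^*VB+B^*\hat CB$ in the equation for $u$ gives
$$
(B^*\hat CB+P-z)\,u=-B^*T\,Ee^{i\kappa\cdot x}.
$$
The operator on the left is a Fourier multiplier, invertible on $|\xi|\le\delta_0$ for small $z$. Apply $P$ and use (9). Together with the boundedness of $G$ and $V$ on bounded functions (Appendix A), this yields
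$$
\|Pu\|_\infty\le K\big(|\kappa|^n+|z|^n\big)|E|,\qquad\|u\|_\infty\le K|E|. \tag{10}
$$

## 5 Disorder parameter and elastic fluctuations

*After retuning.* Set $\kappa=z=0$ in (10). Then $Pu=0$, and the equation for $u$ becomes $B^*k'(E+Bu)=0$. Thus $e'=E+Bu$ is the true relaxed extension field. In particular, the non-affine displacement is bounded, even in two dimensions.

Since $k'e'=TE+\hat C(D,0)e'$, Eqs. (9) and (10) give
$$
P\,k'e'=C_*E .
$$
The tensions therefore have mean $C_*E$ and no other Fourier component with $|\xi|<\delta/2$. The field $\mu_x$ is a translation-invariant combination of tensions and inherits this gap. Its fluctuations over a smooth window consequently decay faster than any power of the window size. The coarse-grained version of $\gamma$ thus vanishes too, for such windows.

*Before retuning.* We adapt the kind of variance bound known for resistor networks [22]. Let $\mathcal E=\min_u\sum_bk_b(E+Bu)_b^2$, which is proportional to $N\mu$. Then $\partial_{k_b}\mathcal E=e_b^2$.

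With the other springs fixed, $e_b$ is proportional to $1/(k_b+K_b)$, where $K_b\ge0$ is the stiffness of the rest of the network. So $e_b^2$ varies by at most a factor $(k_+/k_-)^2$. Writing the covariance with an independent copy of $k_b$ gives
$$
\operatorname{Cov}(\mathcal E,k_b)\ge(k_-/k_+)^2\operatorname{Var}(k_b)\,\langle e_b^2\rangle .
$$
Now use Bessel's inequality, the Cauchy–Schwarz inequality over the $qN$ bonds, and $\sum_be_b^2\ge\mathcal E/k_+$. They give
$$
\operatorname{Var}\mathcal E\ge\sum_b\frac{\operatorname{Cov}(\mathcal E,k_b)^2}{\operatorname{Var}k_b}\ge\frac{k_-^4\operatorname{Var}(k_b)}{k_+^6}\,\frac{\langle\mathcal E\rangle^2}{qN}.
$$

*Single-particle fluctuations.* Let $e$ and $e'$ be the extension fields of the infinite network before and after retuning. Averages now include the position within a block. Both $ke$ and $k'e'$ are equilibrated, so both are orthogonal to $e-e'$. Hence
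$$
\langle(e-e')\cdot k'(e-e')\rangle=\langle(e-e')\cdot(k'-k)e\rangle .
$$
It follows that $\langle|e-e'|^2\rangle\le K\langle|e|^2\,\mathbf 1_{k'\ne k}\rangle$, with $K$ depending only on $k_\pm$. The event $k'\neq k$ at a site has probability at most $qf$, and $|e|^2$ is a fixed integrable variable. The bound therefore vanishes as $f\to0$, uniformly in $n$. So do the mean-square change of $\mu_x$ and the change of $\gamma_1$. This proves (b).

## 6 Vibrational spectrum

Changing one spring perturbs $H$ by a matrix of rank one. By interlacing, it changes the number of eigenfrequencies below any $\omega$ by at most one. On average at most $fqN$ springs change, and there are $dN$ modes. This proves (c).

The Debye level is a continuous function of the moduli, which change by at most $f$. Any excess over Debye's count in a fixed frequency window therefore survives when $f$ is small. In this sense the Boson peak is preserved, although $\gamma$ drops to zero.

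## 7 Phonon attenuation

For small $\kappa\ne0$, consider the Hermitian $d\times d$ matrix
$$
\Delta(z)=B_h(\kappa)^*\hat C(\kappa,z)B_h(\kappa).
$$
Its ordered eigenvalues are of order $|\kappa|^2$, and they are Lipschitz in $z$ with constant $K|\kappa|^2$. The $j$-th eigenvalue thus has a unique fixed point $z_j=\omega_j^2\asymp|\kappa|^2$.

Choose unit vectors with $\Delta(z_j)a_j=z_ja_j$, orthogonal whenever the $z_j$ coincide. When $z_i\ne z_j$, the identity
$$
(z_i-z_j)\,a_i^*a_j=a_i^*[\Delta(z_i)-\Delta(z_j)]a_j
$$
gives $a_i^*a_j=O(|\kappa|^2)$.

Put $U_0=a_je^{i\kappa\cdot x}$, $z=z_j$ and $E=B_h(\kappa)a_j$, so that $|E|\le K|\kappa|$. Let $u$ be as in (10), and set $U=U_0+u$. Then
$$
(H-z)U=(H-z)U_0-B^*VBU_0-Pu=(B^*\hat CB-z)U_0-Pu=-Pu .
$$
Equation (10) gives the pointwise bounds
$$
\|U-U_0\|_\infty\le K|\kappa|,\qquad\|(H-\omega_j^2)U\|_\infty\le K|\kappa|^{n+1}. \tag{11}
$$

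If the sample admits $\kappa$, then $U$ is periodic, and (11) holds in the mean-square norm per site. The spectral theorem gives
$$
\|(\sqrt H-\omega_j)U\|\le\omega_j^{-1}\|(H-\omega_j^2)U\|\le K|\kappa|^n .
$$
Since the cosine is 1-Lipschitz,
$$
\big\|[\cos(t\sqrt H)-\cos(\omega_jt)]U_0\big\|\le2\|u\|+K|\kappa|^nt .
$$
Finally, $H$ is real, $v(t)=\cos(t\sqrt H)\operatorname{Re}U_0$ and $\|\operatorname{Re}U_0\|^2=1/2$. Returning to the original units changes only $K$ and $\kappa_0$. This proves (d) and completes the proof of the theorem. ∎

## 8 Conclusions

Random bond swapping was found numerically to reduce $\gamma$ and the Rayleigh prefactor in two dimensions [1]. We have proved that targeted changes to an arbitrarily small fraction of the springs reduce both to zero, in every $d\ge2$ and at any finite contrast. They also push the attenuation below any prescribed power of the frequency. The Boson peak and $\gamma_1$ barely change, so neither determines the low-frequency damping. The relation $\Gamma\propto\gamma\,\omega^{d+1}$ is consistent with our result, since both sides vanish at that order.

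The result has limits. The network depends on $n$, and the compactness argument gives no numerical value for $\ell$, $K$ or the window $\kappa_0$. Retuning is not a permutation of the springs: it can alter their histogram by an amount $f$, and it imprints a weak periodicity. The model has lattice geometry, equal masses and no prestress, and we make no claim about the $\omega^4$ quasi-localized modes of glasses. In an amorphous packing, density and prestress fluctuations also scatter sound, and we expect that cancelling them requires additional controls.

## Appendix A: Local elasticity and proof of Lemma 3

**Korn inequality.** In the Brillouin zone, $|B_h(\xi)a|\ge c|\xi||a|$ with $c>0$ independent of $h$. By scaling, it suffices to take $h=1$. Near $\xi=0$ the bound holds because the $\nu\otimes\nu$ form a basis. For any other $\xi$, group the vertices $x$ of the generating simplex by the value of $e^{i\xi\cdot x}$. There are at least two groups. The edges joining different groups form a connected graph, so they span $\mathbb R^d$. Thus $B_1(\xi)$ is injective, and compactness gives the bound.

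**Locality.** Let $H^1$ carry the norm $(\|u\|^2+\|Bu\|^2)^{1/2}$. By Korn's inequality, $H+P-z:H^1\to H^{-1}$ is uniformly coercive for $|z|\le z_0$. Here $\rho_0$ is chosen so that $|\tau|\le\tau_0$.

Conjugation by $e^{i\kappa\cdot x}$ leaves $k$ unchanged and shifts the symbols of $B$, $P$ and $\hat C$. The shifted operators are smooth in $\kappa$, uniformly in $h$, when $B$ is viewed as a map $H^1\to L^2$. Differentiating the inverse shows that all iterated commutators of $G$ and $T$ with $x$ are uniformly bounded on $L^2$. The same holds for their derivatives in $z$ and $\lambda$, which are sums of products of the same factors.

Let $\chi_x$ be the convolution kernel of $\chi(D)$ centred at $x$. It is a Schwartz function, and $A(x,y)=(\chi_x,T\chi_y)$. The commutator bounds give
$$
|A(x,y)|\le K_m(1+|x-y|)^{-m}\quad\text{for every }m, \tag{12}
$$
and likewise for the derivatives in $z$ and $\lambda$. On the band $|s|\le2\delta_0$, the multiplier $Z_\alpha(D_X,r)$ acts by convolution with a Schwartz function whose seminorms grow polynomially in $r$. This proves the derivative bounds of Lemma 3. At fixed $h>0$, the commutator bounds also show that $G$, $V$ and $T$ have rapidly decaying matrix elements. They therefore act boundedly on bounded functions.

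**Good blocks.** Fix a dense sequence $\tau_1,\tau_2,\dots$ in the ball $|\tau|\le\tau_0$. A block is *$\eta$-good* if the following holds for every $j\le1/\eta$ and every coordinate vector $E'$ of $\mathbb R^q$. There is a displacement $\phi$ on the block such that $\tilde e=E'+B\phi$ and $\tilde\sigma=k^{\tau_j}\tilde e$ satisfy:

- $\|\tilde e\|_{L^2}\le K_0$ and $\|\phi\|_{L^2}\le\eta$;
- $B^*\tilde\sigma=0$ at distance greater than $\eta$ from the boundary;
- $|\int\zeta\,[\tilde\sigma-(C_0+\tau_j)E']|\le\eta$ for every 1-Lipschitz $\zeta$ with $|\zeta|\le1$.

For large $K_0$ and fixed $\eta$, the rescaled stationary correctors have these properties with probability tending to one as $h\to0$. This follows from the facts listed in Sec. 3.1. The weights that we set to zero occupy a layer of width $O(h)$, and they change the last integral by $O(\sqrt h)$. We can thus choose $\eta_h\to0$ so slowly that a block is $\eta_h$-good with probability tending to one. These are the good blocks.

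**Convergence.** Suppose that $o_h\not\to0$. Pick $h\to0$, good configurations, controls $\lambda_h$ and points $X_h$ at which the difference stays bounded below. After block translations, we may assume that $X_h$ converges. By Bernstein's inequality the $\lambda_h$ are uniformly Lipschitz. We may therefore also assume that the corresponding fields converge locally uniformly to some $\tau(x)$.

Fix $z$ and a band-limited Schwartz strain field $E(x)$. Put
$$
u_h=-GB^*VE,\qquad e_h=E+Bu_h,\qquad\sigma_h=ke_h .
$$
Then
$$
B^*\sigma_h+(P-z)u_h=B^*\hat CE. \tag{13}
$$
The $u_h$ are bounded in $H^1$, and $B^*\sigma_h$ is bounded in $L^2$. Along a subsequence, the interpolated $u_h$ converge to some $u$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Also $e_h\rightharpoonup e=E+B_0u$ and $\sigma_h\rightharpoonup\sigma$, while $|e_h|^2$ converges to a measure $\varpi$.

Inside a block, take the test fields for $\tau_j$ and $E'$. Sum by parts against a smooth cutoff, using $\phi\to0$, $B^*\tilde\sigma=0$ and the strong convergence of $u_h$. This gives, as distributions,
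$$
\sigma_h\cdot\tilde e\to\sigma\cdot E',\qquad 
e_h\cdot\tilde\sigma\to e\cdot(C_0+\tau_j)E',\qquad
\tilde e\cdot\tilde\sigma\to E'\cdot(C_0+\tau_j)E'.
$$
The last limit shows that any limit of $|\tilde e|^2$ is at most $K\,dx$. We also have, locally uniformly,
$$
|\sigma_h\cdot\tilde e-e_h\cdot\tilde\sigma|\le K\big(|\tau(x)-\tau_j|+o(1)\big)\big(|e_h|^2+|\tilde e|^2\big).
$$
Passing to the limit and taking absolutely continuous parts, we find
$$
\big|[\sigma-(C_0+\tau_j)e]\cdot E'\big|\le K|\tau(x)-\tau_j|\Big(1+\frac{d\varpi}{dx}\Big)
$$
for almost every $x$ and all $j$. Letting $\tau_j\to\tau(x)$ gives $\sigma=(C_0+\tau)e$.

Thus $u$ is the unique solution of the continuum version of (13). Consequently $TE=\sigma_h-\hat Ce_h$ converges weakly to its continuum value for the field $\tau$. The continuum problems with controls $\lambda_h$ have the same limit, because their coefficients converge locally uniformly.

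The difference of the two kernels $A$ therefore tends to zero pointwise. So do its $z$-derivatives, since the higher derivatives are uniformly bounded. By (12) and dominated convergence in (6), $[F_h(\lambda_h)-F_0(\lambda_h)](X_h)\to0$. This is a contradiction. ∎

## Appendix B: Proof of Lemma 2

Take real symmetric matrices $\Theta_1,\Theta_2,\Theta_3$ and nonzero vectors with $g_1+g_2+g_3=0$. Define the triple-scattering term
$$
W(\kappa,z)=\sum_{(i,j,l)}\Theta_i\,\Pi(\kappa-g_i,z)\,\Theta_j\,\Pi(\kappa+g_l,z)\,\Theta_l ,
$$
summed over the six orderings of $1,2,3$. The matrix $\Pi(\xi,z)$ is real, symmetric and even in $\xi$. Reversing an ordering thus amounts to transposing and replacing $\kappa$ by $-\kappa$. Hence the jet $(\partial_\kappa^\alpha\partial_z^jW(0,0))_{\alpha,j}$ belongs to $\mathcal J$.

**Step 1: the jets span $\mathcal J$ for one choice of $C$.** This step is algebraic, so $C$ need not be positive. Let it represent the form $2\operatorname{tr}\epsilon^2-(\operatorname{tr}\epsilon)^2$. Then $B_0(\xi)^*CB_0(\xi)=\xi\cdot\xi$, and
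$$
\Pi(\xi,z)=\frac{Q(\xi)}{\xi\cdot\xi-z},\qquad Q_{\nu\nu'}(\xi)=(\nu\cdot\nu')(\nu\cdot\xi)(\nu'\cdot\xi).
$$
Note that $Q(\xi)\ne0$ for every complex $\xi\ne0$.

A linear functional on $\mathcal J$ has the form
$$
\Phi[Y]=\operatorname{tr}\big[\Phi(\partial_\kappa,\partial_z)^TY\big](0,0),
$$
where $\Phi(r,\zeta)$ is a matrix polynomial with $\Phi(-r,\zeta)=\Phi(r,\zeta)^T$. It takes the same value on an ordering and on its reverse. Suppose that $\Phi\ne0$ annihilates every $W$, and let $\Phi_m$ be its homogeneous part of highest degree $m$.

Set $g=-g_1$ and $g'=g_3$, and write $y=g\cdot g$ and $y'=g'\cdot g'$. Then $\Phi[W]=2(R_1+R_2+R_3)$, where $R_j$ comes from an ordering with $j$ in the middle. The identity $R_1+R_2+R_3=0$ is rational in $(g,g')$, so it holds for complex vectors too.

Expanding the two denominators of $R_2$ gives
$$
R_2=\sum_{a+b\le m}\frac{c_{ab}(g,g')}{y^{a+1}\,y'^{\,b+1}},
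$$
with polynomials $c_{ab}$. When $a+b=m$, all the derivatives must fall on the linear parts of the denominators, so
$$
c_{ab}=\Phi_m\big[(z-2\kappa\cdot g)^a(z-2\kappa\cdot g')^b\;\Theta_1Q(g)\Theta_2Q(g')\Theta_3\big].
$$

Let $r\in\mathbb R^d$ be nonzero. Since $d\ge2$, there is a real $r'\perp r$ with $|r'|=|r|$. Consider the point
$$
g=-\tfrac14(r+ir'),\qquad g'=-\tfrac14(r-ir').
$$
There $y=y'=0$, while $g_2\cdot g_2=-|r|^2/4\ne0$. Near this point, $y$ and $y'$ can be completed to holomorphic coordinates.

In these coordinates $R_1$ has no negative power of $y$, and $R_3$ has no negative power of $y'$. For $a+b=m$, the Laurent coefficient of $y^{-a-1}y'^{-b-1}$ in the sum is therefore $c_{ab}$ restricted to $y=y'=0$. It must vanish. Summing these coefficients with weights $1/(a!\,b!)$ gives
$$
\operatorname{tr}\big[\Phi_m(r,2)^T\,\Theta_1Q(g)\Theta_2Q(g')\Theta_3\big]=0 .
$$
With $\Theta_i=v_iv_i^T$, this reads
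$$
\big(v_1^T\Phi_m(r,2)v_3\big)\big(v_1^TQ(g)v_2\big)\big(v_2^TQ(g')v_3\big)=0
$$
for all $v_1,v_2,v_3$. The last two factors are nonzero polynomials, so $\Phi_m(r,2)=0$. This holds for all $r\ne0$, and homogeneity gives $\Phi_m=0$, a contradiction.

**Step 2: admissible parameters.** Take $I$ sets of parameters $(\Theta_i^l,g_i^l)$, with triple-scattering terms $W_l$. The determinant of their jets is a rational function of these parameters and of $C$. By Step 1 it is not identically zero.

A nonzero polynomial cannot vanish on an open set or on a full lattice. We can therefore make the determinant nonzero with $C$ arbitrarily close to $C_0$ and with all $g_i^l$ in the reciprocal lattice. For the same reason, we can require that the $2I$ vectors $g_1^l,g_2^l$ obey no nontrivial integer relation whose coefficients have absolute sum at most four.

**Step 3: the modulation.** Put
$$
\theta_0(x)=2\sum_l\big[\Theta_1^l\cos(g_1^l\cdot x)+\Theta_2^l\cos(g_2^l\cdot x)\big].
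$$
Insert the series (3) into $\overline{\Xi^*\theta\,\Xi}$, with $\theta=2\Theta_3^l\cos(g_3^l\cdot x)$ or $\theta=2\Theta_3^l\sin(g_3^l\cdot x)$. There are no short integer relations, so the orders $\varepsilon^0$ and $\varepsilon^1$ average to zero. At order $\varepsilon^2$, only the wavevectors $\pm(g_1^l,g_2^l,g_3^l)$ contribute. The two results are
$$
\varepsilon^2\,[W_l(\kappa,z)+W_l(-\kappa,z)]+O(\varepsilon^3),\qquad
-i\varepsilon^2\,[W_l(\kappa,z)-W_l(-\kappa,z)]+O(\varepsilon^3).
$$
The remainders are uniformly analytic near $\kappa=z=0$.

Up to fixed nonzero real factors in each component, the leading families (4) are thus the even and odd parts of the jets of the $W_l$. These span $\mathcal J$. After division by $\varepsilon^2$, the exact families also span $\mathcal J$ for small $\varepsilon\ne0$. Selecting a basis among them gives $\theta_1,\dots,\theta_I$. ∎

## References

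1. S. Mahajan and M. Pica Ciamarra, *Quasi-localized vibrational modes, Boson peak and sound attenuation in model mass-spring networks*, arXiv:2211.01137.
2. W. Schirmacher, Europhys. Lett. **73**, 892 (2006); W. Schirmacher, G. Ruocco and T. Scopigno, Phys. Rev. Lett. **98**, 025501 (2007).
3. G. Kapteijns, D. Richard, E. Bouchbinder and E. Lerner, J. Chem. Phys. **154**, 081101 (2021).
4. G. Szamel and E. Flenner, *Sound attenuation in glasses*, arXiv:2505.04026.
5. E. Lerner and E. Bouchbinder, *Nonlinear phonon dispersion in disordered solids and non-Debye vibrational spectra*, arXiv:2605.04986.
6. Y. Nie, H. Tong, J. Liu, M. Zu and N. Xu, *Role of disorder in determining the vibrational properties of mass-spring networks*, arXiv:1703.00114.
7. E. Bouchbinder and E. Lerner, New J. Phys. **20**, 073022 (2018).
8. C. P. Goodrich, A. J. Liu and S. R. Nagel, Phys. Rev. Lett. **114**, 225501 (2015).
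9. O. Leseur, R. Pierrat and R. Carminati, Optica **3**, 763 (2016).
10. J. Kim and S. Torquato, *Multifunctional composites for elastic and electromagnetic wave propagation*, arXiv:1908.06662.
11. J. Kim and S. Torquato, *Extraordinary optical and transport properties of disordered stealthy hyperuniform two-phase media*, arXiv:2401.08448.
12. S. Yuan, C. Vanoni and S. Torquato, *Quantum transmission in 1D disordered stealthy hyperuniform Kronig–Penney-like models*, arXiv:2610.02501.
13. A. Benoit and A. Gloria, *Long-time homogenization and asymptotic ballistic transport of classical waves*, arXiv:1701.08600.
14. M. Duerinckx, A. Gloria and M. Ruf, *A spectral ansatz for the long-time homogenization of the wave equation*, arXiv:2303.07684.
15. H. Ammari, H. Kang, H. Lee and M. Lim, Commun. Math. Phys. **317**, 253 (2013).
16. A.-S. Bonnet-Ben Dhia, L. Chesnel and S. A. Nazarov, Inverse Problems **31**, 045006 (2015).
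17. J. Feldman, M. Salmhofer and E. Trubowitz, Commun. Pure Appl. Math. **53**, 1350 (2000).
18. V. Bach, T. Chen, J. Fröhlich and I. M. Sigal, J. Funct. Anal. **203**, 44 (2003).
19. F. Murat and L. Tartar, *H-convergence*, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser (1997).
20. V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer (1994).
21. S. Neukamm and M. Varga, *Stochastic unfolding and homogenization of spring network models*, Multiscale Model. Simul. **16**, 857 (2018).
22. J. Wehr, J. Stat. Phys. **86**, 1359 (1997).
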